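\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\Sph}{\mathfrak S}
\newcommand{\Mf}{\mathfrak M_{\mathrm{full}}}
\newcommand{\Ml}{\mathfrak M_{\mathrm{lac}}}
\newcommand{\MHL}{M_{\mathrm{HL}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exact ranges for bilinear spherical maximal functions]{Exact ranges for bilinear spherical maximal functions on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
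We find all exponents for which the full and the lacunary bilinear Nevo--Thangavelu maximal operators on $\Ha$, $n\ge1$, are of strong or of weak type $(p_1,p_2,p)$. The lacunary operator is bounded exactly when $p_1,p_2>1$. The full operator is of weak type on the open critical segment $\frac1p=2-\frac1{2n}$, where strong type fails. Neither operator is of weak type when one input lies in $L^1$. For $n\geq2$ the single-scale average maps $L^1\times L^1$ to $L^{1/2}$. This completes the three main theorems of Ghosh and Singh. The result for the full operator holds on every two-step stratified group, and the lacunary result on every M\'etivier group.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Stein \cite{S76} and Bourgain \cite{B86}, the spherical maximal operator is bounded on $L^p(\R^m)$, $m\ge2$, precisely for $p>\frac m{m-1}$. If only dyadic radii are allowed, the range grows to $p>1$; see \cite{Cal,CW}. Nevo and Thangavelu \cite{NeT} began the study of horizontal spherical means on the Heisenberg group, and Ghosh and Singh \cite{GS} recently introduced a bilinear version of these means. In this article we determine the exact strong and weak type ranges of the two associated maximal operators.

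\medskip
\noindent\textit{The bilinear Nevo--Thangavelu maximal function.}
Let $G=\R^m\times\R^\nu$, $\nu\geq 1$, be a two-step stratified group. Its product is
\[
(z,t)\cdot(w,s)=(z+w,\,t+s+\omega(z,w)),
\]
where $\omega$ is a skew-symmetric bilinear map whose values span $\R^\nu$. In particular $m\ge2$. For $\theta\in\R^\nu$ define the skew-symmetric matrix $J_\theta$ by $\theta\cdot\omega(z,w)=z\cdot J_\theta w$. One calls $G$ a \emph{M\'etivier group} if $J_\theta$ is invertible for all $\theta\ne0$. The main example is
\[
G=\Ha:\qquad m=2n,\qquad \nu=1,\qquad \omega(z,w)=\tfrac12\Im(z\cdot\bar w).
\]
We identify $y\in\R^m$ with $(y,0)\in G$. With $\sigma$ the normalized surface measure on $S^{2m-1}$, put
\[
\Sph_r(f,g)(x)=\int_{S^{2m-1}}f(x\cdot ry_1)\,g(x\cdot ry_2)\,d\sigma(y_1,y_2),
\]
\[
\Ml(f,g)=\sup_{k\in\Z}|\Sph_{2^k}(f,g)|,\qquad \Mf(f,g)=\sup_{r>0}|\Sph_r(f,g)|.
\]
On $\Ha$ these are the operators of \cite{GS}. Unless we say otherwise,
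\begin{equation}\label{holder}
1\le p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
For the maximal operators this relation is forced by scaling. \emph{Strong type} and \emph{weak type} mean boundedness from $L^{p_1}(G)\times L^{p_2}(G)$ to $L^p(G)$ and to $L^{p,\infty}(G)$ respectively.

Ghosh and Singh proved that $\Sph_r$ is of strong type on $\Ha$, $n\ge2$, when $\frac1p<2-\frac1{2n+1}$, and they left the sharp range open. Our first result shows that no restriction is needed.

\begin{theorem}\label{single}
On $\Ha$, $n\ge2$, and more generally on every M\'etivier group with $\nu\le m-2$,
\[
\|\Sph_r(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2}
\]
for all exponents \eqref{holder}, uniformly in $r>0$. On the remaining M\'etivier groups, which include $\mathbb H^1$, the same holds whenever $(p_1,p_2)\ne(1,1)$.
\end{theorem}

The Euclidean $L^1\times L^1\to L^{1/2}$ bound is due to Iosevich, Palsson and Sovine \cite{IPS}. It can be deduced from an $L^1\times L^1\to L^1$ bound. On $\Ha$ the latter is false, and estimates with target $L^1$ cannot pass the line $\frac1{p_1}+\frac1{p_2}=2-\frac1{2n+1}$; see Remark~\ref{improving}.

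We turn to the full maximal operator. Using the slicing method of Jeong and Lee \cite{JL}, it is shown in \cite{GS} that on $\Ha$, $n\ge2$, this operator is of strong type if $p_1,p_2>1$ and $\frac1p<2-\frac1{2n}$, and that $\frac1p\le2-\frac1{2n}$ is necessary. We decide every boundary case.

\begin{theorem}\label{full}
Let $G$ be $\Ha$, $n\ge1$, or any other two-step stratified group.
\begin{enumerate}
\item[(a)] $\Mf$ is of strong type if and only if $p_1,p_2>1$ and $\frac1p<2-\frac1m$.
\item[(b)] $\Mf$ is of weak type if and only if $p_1,p_2>1$ and $\frac1p\le2-\frac1m$.
\end{enumerate}
\end{theorem}

The sufficiency in (a) also follows from the slicing inequality of \cite{GS} and the linear maximal theorem. That theorem was proved by M\"uller--Seeger \cite{MS} and Narayanan--Thangavelu \cite{NaT} on $\Ha$, $n\ge2$, by Ryu--Seeger \cite{RS} for $m\ge3$, and recently by Li, Song, Wang and Wang \cite{LSWW} on $\mathbb H^1$. Our proof does not use it. The main new assertion is (b). On the critical segment, the Euclidean results of \cite{JL} and of Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} are restricted weak type estimates, whereas (b) allows arbitrary inputs. On the edge $p_1=1$, the Euclidean operator is of weak type for $p_2>\frac m{m-1}$ \cite{JL}, though not of strong type \cite{V}. By (b), even weak type is lost on $G$.

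For the lacunary operator on $\Ha$, the range obtained in \cite{GS} is $n\ge2$, $p_1,p_2>1$ and $\frac1p<2-\frac1{2n+1}$. We remove the first and the last of these conditions.

\begin{theorem}\label{lac}
Let $G$ be $\Ha$, $n\ge1$, or any other M\'etivier group. If $p_1,p_2>1$, then $\Ml$ is of strong type. If $p_1=1$ or $p_2=1$, then $\Ml$ is not of weak type.
\end{theorem}

The positive part is the analogue of the Euclidean theorem of Borges and Foster \cite{BF}. At the single point $p_1=p_2=1$, the failure of weak type on $\Ha$ was proved by Lee, Li, Wen and Wu \cite{LLWW}, even for inputs in $H^1$. Bagchi, Garg and Rana \cite{BGR} have studied variants of these operators for degenerate surfaces on $\Ha$, $n\ge2$.

Two questions are not settled here. One is the point $(1,1)$ in Theorem~\ref{single} when $\nu=m-1$. The other is the range of $\Sph_r$ and $\Ml$ on two-step groups that are not M\'etivier groups.

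\medskip
\noindent\textit{Key ideas in proofs.}
\begin{itemize}
\item As in \cite{GS}, we compute the density of $y_1^{-1}y_2$. Where this density is large, the output lives on a small set. In $L^{1/2}$ the gain from the support makes up for the size of the density.
\item For $\Mf$ we measure linear spherical means in $L^q$ of the radius, as in \cite{BCSS}, and use a space-time $L^2$ estimate of the kind found in \cite{RSS,RS}. On the critical segment we cannot afford the logarithm that the usual Calder\'on--Zygmund argument \cite{MS} loses when the scales are combined. We use the sharp maximal function instead (compare \cite{PRS}), for a metric whose balls are stretched in the central direction by the frequency under consideration.
\item For $\Ml$ we combine Theorem~\ref{single}, $L^2$ smoothing and a bilinear Calder\'on--Zygmund decomposition. See \cite{CZ,CLS} for Euclidean arguments of this type.
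\item The counterexample for $p_1=1$ rests on the fact that horizontal planes at different distances from a small set project it in different directions. We control these projections by a Venetian blind construction in the spirit of Falconer \cite{F} and Sawyer \cite{Saw}. A related reduction to a weighted Radon transform appears in the recent disproof \cite{Par} of weak type $(1,1)$ for the Hilbert transform along the parabola.
\end{itemize}

\subsection*{Notation}
We write $\alpha=1/p_1$ and $\beta=1/p_2$, and $q'$ is the exponent conjugate to $q$. Constants in $\lesssim$ and $\simeq$ may depend on $G$, the exponents and the fixed cutoff functions.

\section{Preliminaries}

After rescaling the centre we may assume $|\omega(z,w)|\le|z||w|$. Since the values of $\omega$ span $\R^\nu$, we have $\|J_\theta\|\simeq|\theta|$. Lebesgue measure is a bi-invariant Haar measure. The dilations $\delta_r(z,t)=(rz,r^2t)$ are automorphisms with Jacobian $r^Q$, where $Q=m+2\nu$.

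\medskip
\noindent\textit{Metrics and maximal functions.}
For $\lambda\ge1$ the function $\max(|z|,|t/\lambda|^{1/2})$ is symmetric and subadditive on $G$. It therefore defines a left-invariant metric, with balls
\[
B_\lambda(x,r)=x\cdot\{(z,t):|z|<r,\ |t|<\lambda r^2\},\qquad |B_\lambda(x,r)|=c\lambda^\nu r^Q .
\]
The doubling constant does not depend on $\lambda$. Let $M_\lambda^\# h(x)$ be the supremum of the mean oscillations of $h$ over the balls of this metric that contain $x$. The Fefferman--Stein inequality (\cite{FeS}; see \cite{PS} for spaces of homogeneous type) states that
\begin{equation}\label{FS}
\|h\|_s\lesssim\|M^\#_\lambda h\|_s,\qquad h\in L^2(G),\quad 2\le s<\infty.
\end{equation}
On a doubling metric space of infinite measure its constant depends only on $s$ and the doubling constant. So \eqref{FS} is uniform in $\lambda$. Balls $B(x,r)$, distances and the Hardy--Littlewood operator $\MHL$ refer to $\lambda=1$.

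The horizontal maximal operator
\[
\Lambda f(x)=\sup_{r>0}r^{-m}\int_{|y|<r}|f(x\cdot y)|\,dy
\]
is bounded on $L^q(G)$ for $1<q\le\infty$. To see this, use polar coordinates in $y$ and the one-dimensional maximal theorem on the cosets of each subgroup $\R v$, $v\in S^{m-1}$. The $y_1$-marginal of $\sigma$ has density $c(1-|y_1|^2)^{m/2-1}$ on the unit ball. Hence, for $f\geq0$,
\begin{equation}\label{marginal}
r^{-m}\int_{|y|<r/2}f(x\cdot y)\,dy\lesssim\Sph_r(f,1)(x)\lesssim\Lambda f(x).
\end{equation}

\medskip
\noindent\textit{Slicing.}
Let $Ff(x,\cdot)$ be the density of the image of $f(x\cdot y)\,dy$ under $y\mapsto|y|^2$:
\[
Ff(x,u)=\tfrac12u^{m/2-1}\int_{S^{m-1}}f(x\cdot\sqrt u\,v)\,dv\quad(u>0),\qquad Ff(x,u)=0\quad(u\le0).
\]
Polar coordinates in $y_1$ and $y_2$ give the slicing formula of \cite{JL,GS} in the form
\begin{equation}\label{slice}
\Sph_r(f,g)(x)=c\,r^{2-2m}\int_0^{r^2}Ff(x,u)\,Fg(x,r^2-u)\,du.
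\end{equation}
Thus $\Sph_r(f,g)(x)$ is continuous in $r$ for bounded Borel $f,g$, and changing $f,g$ on null sets changes $\Mf(f,g)$ only on a null set. By monotone convergence it suffices to prove the upper bounds in our theorems for nonnegative, bounded, compactly supported functions.

Fix $0\le\chi\in C_c^\infty((\frac14,4))$ with $\sum_k\chi(4^{-k}u)=1$ for $u>0$. Put
\[
F_0f(x,u)=\chi(u)Ff(x,u),\qquad F_kf(x,u)=F_0(f\circ\delta_{2^k})(\delta_{2^{-k}}x,u).
\]
Then $\|F_kf(x,\cdot)\|_{L^1(\R)}\lesssim\Lambda f(x)$, and
\begin{equation}\label{radial}
Ff(x,u)=\sum_{k\in\Z}2^{k(m-2)}F_kf(x,4^{-k}u).
\end{equation}

\medskip
\noindent\textit{Littlewood--Paley theory.}
Let $\varphi_0$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\ge1$ let $\varphi_j(\tau)=\varphi_0(2^{-j}\tau)-\varphi_0(2^{1-j}\tau)$. Let $P_j$ be convolution in $u$ with $\psi_j$, where $\widehat\psi_j=\varphi_j$. For $j,l\ge0$ we use the abbreviations
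\[
\mu=2^j,\qquad\lambda=2^{j+l},\qquad A=2^{-j(m-1)/2-l}.
\]
Define $\zeta$ on $\R^\nu$ by $\widehat\zeta(\theta)=\varphi_l(|\theta|/\mu)$, and set
\begin{equation}\label{T}
T_{j,l}f(x,u)=\int_Gf(x\cdot w)K(w,u)\,dw,\qquad K((y,s),u)=\chi(|y|^2)\,\psi_j(u-|y|^2)\,\zeta(s).
\end{equation}
For $f\in L^q(G)$, $1\le q<\infty$, we have $P_jF_0f=\sum_{l\ge0}T_{j,l}f$ in $L^q(G\times\R)$.

Let $X_i=\partial_{y_i}+\omega(y,e_i)\cdot\nabla_s$ be the left-invariant horizontal vector fields, let $\cL=-\sum_iX_i^2$, and let $H_k=e^{-4^k\cL}$. The operator $H_0$ is right convolution with a nonnegative Schwartz function of integral $1$ \cite[Chapter 1]{FoS}. In particular $|H_kf|\lesssim\MHL f$.

\begin{lemma}\label{L2}
If $j\ge1$, or if $G$ is a M\'etivier group, then
\begin{equation}\label{L2a}
\|T_{j,l}f\|_{L^2(G\times\R)}\lesssim A\,\|(1+\lambda^{-2}\cL)^{-1}f\|_2 .
\end{equation}
If $j\ge1$, then also
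\begin{equation}\label{L2b}
\|T_{j,l}f\|_{L^2(G\times\R)}\lesssim A\mu^{-1}\|(1+\cL)^{1/2}f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Call a smooth function $a(y,\tau,\theta)$ an amplitude if it is supported in the support of $\chi(|y|^2)\varphi_j(\tau)\varphi_l(|\theta|/\mu)$, and if $a$ and each of its $y$-derivatives are bounded uniformly in $j,l$. Let $T_a$ be defined as in \eqref{T}, with the kernel
\[
K_a((y,s),u)=\iint a(y,\tau,\theta)\,e^{i\tau(u-|y|^2)-i\theta\cdot s}\,d\tau\,d\theta .
\]
The operator $T_{j,l}$ is of this form. We first show that $\|T_a\|_{L^2\to L^2}\lesssim A$. If $f^\theta$ denotes the Fourier transform of $f$ in the central variable, then
\[
T_af((z,t),u)=\iint e^{i(\tau u+\theta\cdot t)}\,U_{\tau,\theta}f^\theta(z)\,d\tau\,d\theta,
\]
where
\[
U_{\tau,\theta}h(z)=e^{-i\tau|z|^2}\int_{\R^m}e^{iz\cdot(2\tau\,\mathrm{Id}+J_\theta)w}\,a(w-z,\tau,\theta)\,e^{-i\tau|w|^2}h(w)\,dw .
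\]
Expand $a(\cdot,\tau,\theta)$ in its Fourier integral, which separates $z$ from $w$. Plancherel's theorem then gives $\|U_{\tau,\theta}\|^2\lesssim|\det(2\tau\,\mathrm{Id}+J_\theta)|^{-1}$. The eigenvalues of $J_\theta$ are purely imaginary and include $\pm i\|J_\theta\|$. So for $j\ge1$, on the support of $a$,
\[
|\det(2\tau\,\mathrm{Id}+J_\theta)|\ge|2\tau|^{m-2}(4\tau^2+\|J_\theta\|^2)\gtrsim\mu^{m-2}\lambda^2 .
\]
If $j=0<l$ and $G$ is a M\'etivier group, the determinant is $\gtrsim|\theta|^m\gtrsim\lambda^2$. If $j=l=0$, Schur's test gives $\|U_{\tau,\theta}\|\lesssim1$. In all cases $\|U_{\tau,\theta}\|^2\lesssim\mu^{2-m}\lambda^{-2}$. Since $|\tau|\le2\mu$, Plancherel's theorem in $(t,u)$ yields $\|T_a\|^2\lesssim\mu^{3-m}\lambda^{-2}=A^2$.

We have $X_iK_a=\lambda K_{a'}$ for another amplitude $a'$. Two integrations by parts give $\|T_a(1+\lambda^{-2}\cL)f\|_2\lesssim A\|f\|_2$ for $f\in C_c^\infty$. As $C_c^\infty$ is a core for $\cL$, this proves \eqref{L2a}.

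If $j\ge1$, the components of $b=i\mu\,a\,y/(2\tau|y|^2)$ are amplitudes. Since $\sum_iy_iX_i=y\cdot\nabla_y$,
\[
\mu K_a=\sum_iX_iK_{b_i}-K_{\operatorname{div}_yb}.
\]
Hence $\|T_af\|_2\lesssim A\mu^{-1}(\|f\|_2+\sum_i\|X_if\|_2)$. Since $\sum_i\|X_if\|_2^2=\|\cL^{1/2}f\|_2^2$, this is \eqref{L2b}.
\end{proof}

\medskip
\noindent\textit{Interpolation.}
For $0<p\le1$ the functional $\|\cdot\|_p^p$ is subadditive. For $0<p<1$ we also have the inequality of Stein, Taibleson and Weiss \cite{STW},
\begin{equation}\label{STW}
\Big\|\sum_ih_i\Big\|_{p,\infty}^p\lesssim\sum_i\|h_i\|_{p,\infty}^p .
\end{equation}
We use the following case of the multilinear Marcinkiewicz theorem \cite{GLLZ}. If a bisublinear operator is of restricted weak type at three non-collinear points $(\alpha,\beta)\in(0,1)^2$, with $1/p=\alpha+\beta$, then it is of strong type in the interior of the triangle that they span.

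\section{Single scale estimates}

In this section $G$ is a M\'etivier group and $f,g\ge0$. By scaling we take $r=1$. Following \cite{GS}, we make the orthogonal change of variables $y_1=(a-b)/\sqrt2$, $y_2=(a+b)/\sqrt2$. Then
\[
y_1^{-1}y_2=(\sqrt2\,b,-\omega(a,b)),\qquad |y_1|^2=\tfrac12-a\cdot b,\qquad|y_2|^2=\tfrac12+a\cdot b .
\]
Let $b\ne0$. The adjoint of $a\mapsto\omega(a,b)$ is $\theta\mapsto J_\theta b$, and $|J_\theta b|\simeq|\theta||b|$. So $a\mapsto\omega(a,b)$ is onto, with singular values $\simeq|b|$. Its kernel has dimension $m-\nu$ and contains $b$; in particular $\nu\le m-1$. Write $a=a'+a''$, with $a''$ in the kernel and $a'$ orthogonal to it. Then $|a\cdot b|\le|a''||b|$.

Integrating out $a''$ in $d\sigma=c\,\delta(1-|b|^2-|a'|^2-|a''|^2)\,da''\,da'\,db$ leaves the measure $c|a''|^{m-\nu-2}\,da'\,db$, where $|a''|^2=1-|b|^2-|a'|^2$. Hence the image of $\sigma$ under $(y_1,y_2)\mapsto y_1^{-1}y_2$ has a density of size
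\begin{equation}\label{density}
O\big(|b|^{-\nu}|a''|^{m-\nu-2}\big).
\end{equation}
If $\nu=m-1$, we split the sphere into the sets
\[
\Sigma_{\rho,h}=\{\rho/2<|b|\le\rho,\ h/2<|a''|\le h\},\qquad\rho,h\in\{1,\tfrac12,\tfrac14,\dots\}.
\]
If $\nu\le m-2$, we drop the condition on $a''$ and use only the value $h=1$. Let $\Sph^{\rho,h}$ be the part of $\Sph_1$ coming from $\Sigma_{\rho,h}$. In both cases \eqref{density} gives
\begin{equation}\label{L1}
\|\Sph^{\rho,h}(f,g)\|_1=\int_G f(x)\int_{\Sigma_{\rho,h}}g(x\cdot y_1^{-1}y_2)\,d\sigma\,dx\lesssim\rho^{-\nu}h^{m-\nu-2}\|f\|_1\|g\|_1 .
\end{equation}
On $\Sigma_{\rho,h}$, both $y_1$ and $y_2$ lie in the shell $\mathcal A=\{y\in\R^m:\big||y|^2-\frac12\big|\le\rho h\}$.

\begin{prop}\label{half}
We have $\|\Sph^{\rho,h}(f,g)\|_{1/2}\lesssim\rho\,\|f\|_1\|g\|_1$, uniformly in $\rho$ and $h$.
\end{prop}

\begin{proof}
We first localize. The sets $U_C=\{|z|\le C\rho,\ |t|\le C\rho\}$ are symmetric and satisfy $U_C\cdot U_{C'}\subset U_{C+C'+CC'}$. Take a maximal family of disjoint translates $w_iU_1$. Then the sets $w_iU_3$ cover $G$, and the sets $w_iU_{11}$ have bounded overlap. Write $f=\sum_if_i$ with disjointly supported $f_i$ that vanish off $w_iU_3$, and let $g_i=g\one_{w_iU_{11}}$. Since $y_1^{-1}y_2\in U_2$ on $\Sigma_{\rho,h}$,
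\[
\Sph^{\rho,h}(f,g)=\sum_i\Sph^{\rho,h}(f_i,g_i).
\]
By subadditivity of $\|\cdot\|_{1/2}^{1/2}$, the Cauchy--Schwarz inequality in $i$ and left invariance, we may assume that $f$ and $g$ are supported in $U_{11}$.

Partition $G$ into cells $\Delta$ by requiring that $z$ lie in a given grid cube of side $h$, that $|z|$ lie in a given grid interval of length $\rho h$, and that $t$ lie in a given grid cube of side $\rho h$. Then $|\Delta|\lesssim h^{m-1}(\rho h)^{\nu+1}$.

We claim that for $w=(w',w'')\in U_{11}$ the set $w\cdot\mathcal A$ meets $O(h^{1-m})$ cells. Split $\mathcal A$ into $O(h^{1-m})$ pieces of diameter at most $h$. Let $y$ range over one piece, and write
\[
(z,t)=w\cdot y=(w'+y,\,w''+\omega(w',y)).
\]
Then $z$ varies by $O(h)$ and $t$ varies by $O(\rho h)$. Also $|z|$ varies by $O(\rho h)$. This is clear if $\rho\ge1/100$. Otherwise $|z|\ge\frac12$, and $|z|^2=|w'|^2+2w'\cdot y+|y|^2$ varies by $O(\rho h)$. So each piece accounts for $O(1)$ cells, and the claim follows.

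Since $\mathcal A$ is symmetric, the claim says that each point of $U_{11}$ lies in $O(h^{1-m})$ of the sets $\Delta^*=\Delta\cdot\mathcal A$. On $\Delta$, the function $\Sph^{\rho,h}(f,g)$ depends only on the restrictions of $f$ and $g$ to $\Delta^*$. Moreover $|\Delta|\rho^{-\nu}h^{m-\nu-2}\lesssim\rho h^{2m-2}$. By \eqref{L1} and two applications of the Cauchy--Schwarz inequality,
\[
\int_G\Sph^{\rho,h}(f,g)^{1/2}\lesssim\rho^{1/2}h^{m-1}\sum_\Delta\Big(\int_{\Delta^*}f\Big)^{1/2}\Big(\int_{\Delta^*}g\Big)^{1/2}\lesssim\rho^{1/2}\|f\|_1^{1/2}\|g\|_1^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
If $\alpha+\beta\le1$, use the inequalities of Minkowski and H\"older. Let $\alpha+\beta>1$. H\"older's inequality on the sphere gives
\[
\Sph^{\rho,h}(f,g)\le\Sph^{\rho,h}(f^{p_1},g^{p_2})^{\alpha+\beta-1}\,\Sph^{\rho,h}(f^{p_1},1)^{1-\beta}\,\Sph^{\rho,h}(1,g^{p_2})^{1-\alpha}.
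\]
The operators $\Sph^{\rho,h}(\cdot,1)$ and $\Sph^{\rho,h}(1,\cdot)$ have norm $\sigma(\Sigma_{\rho,h})\lesssim h$ on $L^1$. Indeed, if $\nu=m-1$, then $|a''|=|a\cdot b|/|b|$ is distributed like the modulus of one coordinate on $S^{2m-1}$. Proposition~\ref{half} and H\"older's inequality on $G$ now give
\[
\|\Sph^{\rho,h}(f,g)\|_p\lesssim\rho^{\alpha+\beta-1}h^{2-\alpha-\beta}\|f\|_{p_1}\|g\|_{p_2}.
\]
Sum the $p$-th powers. The sum in $\rho$ converges. The sum in $h$ converges if $\alpha+\beta<2$, and it has only one term if $\nu\le m-2$.
\end{proof}

\begin{remark}\label{improving}
The argument also locates the $L^p$-improving range for $p\le1$. Let $\nu\le m-2$, $d=m+\nu$ and $1\le1/p\le\alpha+\beta$. Put
\[
\gamma=2m-1+\frac{\nu+1}p-d(\alpha+\beta).
\]
Then $\Sph_1:L^{p_1}\times L^{p_2}\to L^p$ is bounded if $\gamma>0$ and unbounded if $\gamma<0$. Indeed, $\Sph^{\rho,1}(f_i,g_i)$ is supported in $w_iU_3\cdot\mathcal A$, which has measure $O(\rho^{\nu+1})$. By \eqref{L1} and H\"older's inequality its $L^p$ norm is $O(\rho^\gamma\|f_i\|_{p_1}\|g_i\|_{p_2})$, and we may sum $p$-th powers in $i$ and $\rho$. Conversely, for a large constant $C$, we have $\Sph_1(\one_{U_C},\one_{U_C})\gtrsim\rho^{2m-1}$ where $\big||z|-2^{-1/2}\big|\le\rho$ and $|t|\le\rho$; now let $\rho\to0$. On $\Ha$ with $p=1$, the line $\gamma=0$ is $\alpha+\beta=2-\frac1{2n+1}$.
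\end{remark}

\section{Full maximal function}

In this section $G$ is any two-step stratified group. We prove the positive parts of Theorem~\ref{full}. They follow from an estimate for
\[
M_j^qf(x)=\sup_{k\in\Z}\|P_jF_kf(x,\cdot)\|_{L^q(\R)},
\]
in which it is essential that no power of $j$ appears.

\begin{prop}\label{key}
For $1<q\le2$ and $j\ge0$ we have $\|M_j^qf\|_q\lesssim2^{-j(m-1)/q'}\|f\|_q$.
\end{prop}

In the next two lemmas we fix $j\ge1$ and $l\ge0$. We write $T=T_{j,l}$ and $I=[-8,8]$, and we put $T^kf(x,u)=T(f\circ\delta_{2^k})(\delta_{2^{-k}}x,u)$.

\begin{lemma}\label{L2max}
We have $\big\|\sup_k\|T^kf\|_{L^2(\R)}\big\|_2\lesssim(1+l)A\|f\|_2$.
\end{lemma}

\begin{proof}
Let $W(\xi)=\min\{\mu^{-1}(1+\xi)^{1/2},(1+\xi/\lambda^2)^{-1}\}$. Split the spectrum of $\cL$ according to which of the two terms is smaller. Lemma~\ref{L2} and scaling give $\|T^kf\|_2\lesssim A\|W(4^k\cL)f\|_2$. For all $\xi\ge0$,
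\[
\sum_kW(4^k\xi)^2\min(1,4^k\xi)^2\lesssim1+l .
\]
By the spectral theorem, $\sum_k\|T^k(f-H_kf)\|_2^2\lesssim(1+l)A^2\|f\|_2^2$.

Next, $TH_0f=P_jF_0(f*\Theta)$, where $\Theta$ is the convolution of the heat kernel with $\zeta$ in the central variable. The function $\zeta$ is an $L^1$-normalized Schwartz function at scale $1/\lambda$, and it has mean zero if $l\ge1$. So every Schwartz seminorm of $\Theta$ is $O(2^{-l})$. It follows that $F_0(f*\Theta)(x,\cdot)$, which is supported in $[\frac14,4]$, has $C^m$ norm $O(2^{-l}\MHL f(x))$. After scaling we obtain
\[
\|T^kH_kf(x,\cdot)\|_{L^2(\R)}\lesssim2^{-jm-l}\MHL f(x)\le A\,\MHL f(x)
\]
for all $k$. The lemma follows.
\end{proof}

The next lemma uses the metric with the same parameter $\lambda=2^{j+l}$ as the operator.

\begin{lemma}\label{atom}
Let $\mathfrak a$ be supported in a ball $B=B_\lambda(x_0,r)$, with $\int\mathfrak a=0$ and $\|\mathfrak a\|_2\le|B|^{-1/2}$. Then
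\[
\int_G\sup_k\|T^k\mathfrak a(x,\cdot)\|_{L^1(I)}\,dx\lesssim1+l .
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. The integral over $B_\lambda(0,3r)$ is $O(1+l)$ by Lemma~\ref{L2max} and the Cauchy--Schwarz inequality. Outside this ball we replace the supremum by a sum over $k$. After rescaling, the $k$-th term is at most
\[
N(\varepsilon)=\int_{G\setminus B_\lambda(0,3\varepsilon)}\int_\R|T\tilde{\mathfrak a}(x,u)|\,du\,dx,\qquad\varepsilon=2^{-k}r,
\]
where $\tilde{\mathfrak a}=2^{kQ}\mathfrak a\circ\delta_{2^k}$ satisfies the hypotheses for the ball $B_\lambda(0,\varepsilon)$. Note that $\|\tilde{\mathfrak a}\|_1\le1$ and $T\tilde{\mathfrak a}(x,u)=\int\tilde{\mathfrak a}(w)K(x^{-1}w,u)\,dw$. The kernel $K$ is supported in $|y|\le2$, and
\begin{equation}\label{kernel}
\iiint\Big[\big(1+\lambda|s|+\mu\big|u-|y|^2\big|\big)|K|+\lambda^{-1}|\nabla_{y,s}K|\Big]\,dy\,ds\,du\lesssim1 .
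\end{equation}
If $w=(w',w'')\in B_\lambda(0,\varepsilon)$ and $x^{-1}w=(y,s)$, then
\begin{equation}\label{position}
x=(z,t)=(w'-y,\ w''-s-\omega(w',y)).
\end{equation}

\emph{Case $\varepsilon\le1/\mu$.} By \eqref{kernel}, $N(\varepsilon)\lesssim1$. If $\lambda\varepsilon\le1$, then for $w\in B_\lambda(0,\varepsilon)$,
\[
\iint|K(v\cdot w,u)-K(v,u)|\,dv\,du\lesssim\lambda(|w'|+|w''|)\lesssim\lambda\varepsilon .
\]
Since $\tilde{\mathfrak a}$ has mean zero, $N(\varepsilon)\lesssim\min(1,\lambda\varepsilon)$. These terms add up to $O(1+l)$.

\emph{Case $1/\mu<\varepsilon\le1$.} Here $\varepsilon\le\lambda\varepsilon^2$. If $|s|\le\lambda\varepsilon^2$ and $\big|u-|y|^2\big|\le\varepsilon$, then by \eqref{position} the point $(x,u)$ lies in
\[
\Omega=\big\{|z|\le3,\ |t|\le4\lambda\varepsilon^2,\ \big|u-|z|^2\big|\le6\varepsilon\big\}.
\]
So by \eqref{kernel} the $L^1$ norm of $T\tilde{\mathfrak a}$ outside $\Omega$ is $O((\lambda\varepsilon)^{-2}+(\mu\varepsilon)^{-1})$. On the other hand, $|\Omega|\lesssim\varepsilon(\lambda\varepsilon^2)^\nu\simeq\varepsilon^{1-m}|B_\lambda(0,\varepsilon)|$. Hence \eqref{L2a} gives
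\[
\|T\tilde{\mathfrak a}\|_{L^1(\Omega)}\lesssim|\Omega|^{1/2}A\|\tilde{\mathfrak a}\|_2\lesssim(\mu\varepsilon)^{-(m-1)/2}.
\]
These terms add up to $O(1)$.

\emph{Case $\varepsilon>1$.} By \eqref{position}, $x\notin B_\lambda(0,3\varepsilon)$ forces $|s|>\lambda\varepsilon^2$. Thus $N(\varepsilon)\lesssim\varepsilon^{-2}$, and these terms also add up to $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Recall that $F_kf(x,\cdot)$ is supported in $[\frac14,4]$ and has $L^1$ norm $O(\Lambda f(x))$. Therefore $M_0^qf\lesssim\Lambda f$, and
\[
\|P_jF_kf(x,\cdot)\|_{L^q(\R\setminus I)}\lesssim2^{-jm}\Lambda f(x).
\]
It remains to treat $j\ge1$ and $u\in I$.

Fix $l$. Let $k(x)$ be a measurable function with finitely many integer values, and let $\mathcal Tf(x,u)=T^{k(x)}f(x,u)$ on $G\times I$. For $\Phi\in L^2\cap L^\infty(G\times I)$, Lemmas~\ref{L2max} and~\ref{atom} give by duality
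\[
\|M_\lambda^\#\mathcal T^*\Phi\|_2\lesssim(1+l)A\|\Phi\|_2,\qquad\|M_\lambda^\#\mathcal T^*\Phi\|_\infty\lesssim(1+l)\|\Phi\|_\infty .
\]
The first bound also uses the maximal theorem for the balls $B_\lambda$, which is uniform in $\lambda$. By the Marcinkiewicz theorem and \eqref{FS}, the norm of $\mathcal T^*$ from $L^{q'}$ to $L^{q'}$ is $O((1+l)A^{2/q'})$. Since $k(x)$ was arbitrary,
\[
\big\|\sup_k\|T^kf\|_{L^q(I)}\big\|_q\lesssim(1+l)\,2^{-2l/q'}\,2^{-j(m-1)/q'}\|f\|_q .
\]
Summing in $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{full}]
\emph{Step 1: decomposition.} Insert \eqref{radial} for both $f$ and $g$ into \eqref{slice}. A pair of indices $k_1,k_2$ contributes only if $2^{\max(k_1,k_2)}\simeq r$. Call the larger index $k$ and the smaller one $k-i$, rescale $u$ by $4^k$, and apply $\sum_jP_j$ to the factor with the smaller index. We obtain
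\begin{equation}\label{decomp}
\Mf(f,g)\lesssim\sum_{j\ge0}\big(\mathfrak N_j(f,g)+\mathfrak N_j(g,f)\big),
\end{equation}
where
\[
\mathfrak N_j(f,g)(x)=\sum_{i\ge0}2^{-i(m-2)}\sup_{k\in\Z}\sup_{v\in\R}\Big|\int(P_jF_{k-i}f)(x,4^iu)\,F_kg(x,v-u)\,du\Big| .
\]
By Fourier support, we may replace $F_kg$ by the sum of $P_{j'}F_kg$ over the $j'\ge0$ with $j-2\le j'\le j+2i+2$.

Let $\frac12\le\alpha,\beta<1$. Apply H\"older's inequality in $u$ with exponents $p_1,p_1'$, and then Bernstein's inequality from $L^{p_2}$ to $L^{p_1'}$. The integral containing $P_{j'}F_kg$ is at most a constant times $4^{-i\alpha}2^{j'(\alpha+\beta-1)}M_j^{p_1}f(x)\,M_{j'}^{p_2}g(x)$. Hence
\[
\mathfrak N_j(f,g)\lesssim2^{j(\alpha+\beta-1)}\sum_{i\ge0}2^{-i(m-2\beta)}\sum_{j'}M_j^{p_1}f\;M_{j'}^{p_2}g .
\]
Here $m-2\beta>0$, and the inner sum has at most $2i+5$ terms, all with $j'\ge j-2$. Proposition~\ref{key}, H\"older's inequality and the subadditivity of $\|\cdot\|_p^p$ give
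\begin{equation}\label{Nj}
\|\mathfrak N_j(f,g)\|_p\lesssim2^{jm\left(\frac1p-2+\frac1m\right)}\|f\|_{p_1}\|g\|_{p_2},\qquad\tfrac12\le\alpha,\beta<1 .
\end{equation}

\emph{Step 2: strong type.} If $\frac12\le\alpha,\beta<1$ and $\alpha+\beta<2-\frac1m$, we sum \eqref{Nj}. By \eqref{marginal}, strong type also holds at $(\alpha,0)$ and $(0,\beta)$ for $0\le\alpha,\beta<1$. The set of strong type points is convex, because H\"older's inequality gives
\[
\Mf(f_0^{1-\vartheta}f_1^\vartheta,\,g_0^{1-\vartheta}g_1^\vartheta)\le\Mf(f_0,g_0)^{1-\vartheta}\,\Mf(f_1,g_1)^\vartheta .
\]
Since $2-\frac1m\ge\frac32$, the convex hull of the points already found is the whole region in (a).

\emph{Step 3: restricted weak type on the critical segment.} Let $\alpha,\beta<1$ and $\frac1p=\alpha+\beta=2-\frac1m$. Then $\alpha,\beta>\frac12$. We use Bourgain's summation argument \cite{B85}. Let $E_1,E_2$ have finite measure and put $V=|E_1|^{\alpha p}|E_2|^{\beta p}$. For small $\epsilon>0$ apply \eqref{Nj} at the points $(1\pm\epsilon)(\alpha,\beta)$. With $p_\pm=p/(1\pm\epsilon)<1$, this gives
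\[
\int_G\big(\mathfrak N_j(\one_{E_1},\one_{E_2})+\mathfrak N_j(\one_{E_2},\one_{E_1})\big)^{p_\pm}\lesssim2^{jm(1-p_\pm/p)}\,V .
\]
Let $\kappa>0$. In \eqref{decomp} use the exponent $p_+$ for the terms with $2^{jm}\le\kappa^{-p}$, and $p_-$ for the others. Both sums are geometric, and Chebyshev's inequality gives
\[
|\{\Mf(\one_{E_1},\one_{E_2})>\kappa\}|\lesssim\sum_\pm\kappa^{-p_\pm}\kappa^{-p(1-p_\pm/p)}\,V\lesssim\kappa^{-p}\,V .
\]
That is, $\|\Mf(\one_{E_1},\one_{E_2})\|_{p,\infty}\lesssim|E_1|^\alpha|E_2|^\beta$.

\emph{Step 4: general functions.} Let $f^*$ be the decreasing rearrangement of $f\ge0$. For $i\in\Z$ put
\[
E_i=\{f^*(2^{i+1})<f\le f^*(2^i)\},\qquad c_i=2^{i\alpha}f^*(2^i).
\]
Then $|E_i|\le2^{i+1}$, $f\le\sum_ic_i2^{-i\alpha}\one_{E_i}$ almost everywhere, and $\|c\|_{\ell^{p_1}}\lesssim\|f\|_{p_1}$. Define $E'_k$ and $c'_k$ in the same way from $g$ and $\beta$. The points $(\alpha\pm\epsilon,\beta\mp\epsilon)$ lie on the open critical segment and have the same $p$. Step 3 at these two points gives
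\[
\|\Mf(\one_{E_i},\one_{E'_k})\|_{p,\infty}\lesssim2^{i\alpha+k\beta}\,2^{-\epsilon|i-k|}.
\]
By \eqref{STW} and H\"older's inequality with exponents $p_1/p$ and $p_2/p$,
\[
\|\Mf(f,g)\|_{p,\infty}^p\lesssim\sum_{i,k}2^{-\epsilon p|i-k|}(c_ic_k')^p\lesssim\|f\|_{p_1}^p\|g\|_{p_2}^p.\qedhere
\]
\end{proof}

\section{Lacunary maximal function}

In this section $G$ is a M\'etivier group. We first show that both inputs of $\Sph_{2^k}$ can be smoothed at scale $2^{k-N}$ with a small error.

\begin{prop}\label{smooth}
For every integer $N\ge1$,
\[
\Big\|\sup_k\big|\Sph_{2^k}(f,g)-\Sph_{2^k}(H_{k-N}f,H_{k-N}g)\big|\Big\|_1\lesssim2^{-N/4}\|f\|_2\|g\|_2 .
\]
\end{prop}

\begin{proof}
Let $R_kf(x)=\|F_kf(x,\cdot)\|_{L^2(\R)}$ and $R^*f=\sup_kR_kf$. Since $R^*f\le\sum_jM_j^2f$, Proposition~\ref{key} shows that $R^*$ is bounded on $L^2$. By \eqref{slice}, \eqref{radial} and the Cauchy--Schwarz inequality,
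\begin{equation}\label{CS}
|\Sph_{2^k}(f,g)|\lesssim R^*g\,\sum_{i\ge0}2^{-i(m-1)}R_{k-i}f .
\end{equation}
We have $(1+\xi/\lambda^2)^{-1}\le\lambda^{1/4}(1+\xi)^{-1/8}$ and $\sum_{j,l\ge0}A\lambda^{1/4}<\infty$. Summing \eqref{L2a} and scaling, we get $\|R_kf\|_2\lesssim\|(1+4^k\cL)^{-1/8}f\|_2$. Therefore
\[
\sum_k\|R_{k-i}(f-H_{k-N}f)\|_2^2\lesssim\|f\|_2^2\,\sup_{\xi>0}\sum_k\frac{\min(1,4^{k-N}\xi)^2}{(4^{k-i}\xi)^{1/4}}\lesssim2^{(i-N)/2}\|f\|_2^2 .
\]
The difference in the statement equals
\[
\Sph_{2^k}(f-H_{k-N}f,\,g)+\Sph_{2^k}(g-H_{k-N}g,\,H_{k-N}f).
\]
Apply \eqref{CS} to each term, note that $R^*H_{k-N}f\lesssim R^*\MHL f$, and use the Cauchy--Schwarz inequality on $G$. The sum in $i$ converges because $m-1>\frac14$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{lac}]
Let $E_1,E_2$ have finite positive measure, let $0<\kappa<1$, and let $q>1$. We claim that
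\begin{equation}\label{level}
|\{\Ml(\one_{E_1},\one_{E_2})>\kappa\}|\lesssim\kappa^{-q/2}\log(2/\kappa)\,|E_1|^{1/2}|E_2|^{1/2}.
\end{equation}
Put $V=(|E_1||E_2|/\kappa)^{1/2}$ and $\kappa_i=|E_i|/V$, so that $\kappa_1\kappa_2=\kappa$. Let $N=\lceil4\log_2(2/\kappa)\rceil$.

Take the Calder\'on--Zygmund decomposition \cite[Chapter I, \S4]{S93} of $\one_{E_i}$ at a small multiple of $\kappa_i$. It gives $\one_{E_i}=g_i+b_i$ with $|g_i|\le\kappa_i/3$ and $b_i=\sum_Bb_{i,B}$. Each $b_{i,B}$ has mean zero and is supported in a ball $B$ of radius $r_B$, and
\[
\sum_B|B|\lesssim V,\qquad\sum_B\|b_{i,B}\|_1\le2|E_i| .
\]
Also $|b_i|\le1$, because $b_i$ is obtained by subtracting averages from $\one_{E_i}$ on disjoint sets.

Let $\Omega$ be the union of the balls $4B$ from both decompositions, so that $|\Omega|\lesssim V$. For $x\notin\Omega$, the value of $\Sph_{2^k}$ at $x$ depends only on the restrictions of its inputs to
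\[
D_k=\{w:\operatorname{dist}(w,G\setminus\Omega)\le2^k\}.
\]
We have
\[
\|\one_{D_k}H_{k-N}b_{i,B}\|_1\lesssim\min\big(1,\ 2^{N-k}r_B,\ 2^k/r_B\big)\|b_{i,B}\|_1 .
\]
The second bound comes from the cancellation of $b_{i,B}$. The third comes from the decay of the heat kernel, since $\operatorname{dist}(D_k,B)\ge2r_B$ when $2^k\le r_B$. So the functions $h_{i,k}=\one_{D_k}|H_{k-N}b_i|$ satisfy
\begin{equation}\label{bad}
0\le h_{i,k}\le1,\qquad\sum_k\|h_{i,k}\|_1\lesssim N|E_i| .
\end{equation}
Outside $\Omega$,
\[
\Sph_{2^k}(H_{k-N}\one_{E_1},H_{k-N}\one_{E_2})\le\frac\kappa9+\kappa_2\Sph_{2^k}(h_{1,k},1)+\kappa_1\Sph_{2^k}(1,h_{2,k})+\Sph_{2^k}(h_{1,k},h_{2,k}).
\]
By \eqref{bad}, the sum over $k$ of the two middle terms has $L^1$ norm $O(N\kappa V)$. For the last term we use Theorem~\ref{single} with $p_1=p_2=q$, together with $\|h_{i,k}\|_q^q\le\|h_{i,k}\|_1$:
\[
\int_G\sup_k\Sph_{2^k}(h_{1,k},h_{2,k})^{q/2}\lesssim\sum_k\|h_{1,k}\|_1^{1/2}\|h_{2,k}\|_1^{1/2}\lesssim N|E_1|^{1/2}|E_2|^{1/2}.
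\]
By these bounds, Proposition~\ref{smooth} and Chebyshev's inequality, the left side of \eqref{level} is at most a constant times
\[
\big(N\kappa^{-1/2}+N\kappa^{-q/2}+2^{-N/4}\kappa^{-1}\big)|E_1|^{1/2}|E_2|^{1/2}.
\]
This proves \eqref{level}.

The level set is empty for $\kappa\ge1$, and $q>1$ was arbitrary, so the logarithm can be absorbed. Thus $\Ml$ is of restricted weak type at $(\frac1q,\frac1q)$ for every $q>1$. Since $\Ml\le\Mf$, it is of strong type where $\alpha+\beta<1$. This covers the cases $\alpha=0$ and $\beta=0$. Every point of $(0,1)^2$ is interior to a triangle with one vertex $(\frac1q,\frac1q)$ and two vertices in $\{\alpha,\beta>0,\ \alpha+\beta<1\}$. The multilinear Marcinkiewicz theorem finishes the proof.
\end{proof}

\section{Sharpness}

Here $G$ is any two-step stratified group. Since the operators are symmetric in $f,g$ and $\Ml\le\Mf$, the two propositions below complete the proofs of Theorems~\ref{full} and~\ref{lac}. The first is the usual focusing example, as in \cite{JL,GS}.

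\begin{prop}
If $\Mf$ is of weak type, then $\frac1p\le2-\frac1m$. If it is of strong type, then $\frac1p<2-\frac1m$.
\end{prop}

\begin{proof}
We may assume $p<\infty$. Let $f=g$ be the indicator of $\{|z|\le1,\ |t|\le2R\}$, so that $\|f\|_{p_1}\|g\|_{p_2}\simeq R^{\nu/p}$. Let $2\le|z|\le R$, $|t|\le R$ and $r=\sqrt2|z|$. If $(y_1,y_2)$ is within $1/r$ of $(-z/r,-z/r)\in S^{2m-1}$, then $|z+ry_i|\le1$ and $|\omega(z,ry_i)|=|\omega(z,z+ry_i)|\le R$. Hence $\Mf(f,g)(z,t)\gtrsim|z|^{1-2m}$.

Let $R\to\infty$. Weak type forces $|z|^{1-2m}\one_{\{|z|\ge2\}}$ to lie in $L^{p,\infty}(\R^m)$, and strong type forces it to lie in $L^p(\R^m)$. These are the stated conditions.
\end{proof}

\begin{prop}\label{edge}
If $p_1=1$ and $1\le p_2\le\infty$, then $\Ml$ is not of weak type.
\end{prop}

The proof needs a planar measure whose projections have prescribed heights.

\begin{lemma}\label{blinds}
Let $\xi_0<\dots<\xi_M$ have nonincreasing gaps $\eta_i=\xi_{i+1}-\xi_i$, and let $I_i$ be the middle third of $[\xi_i,\xi_{i+1}]$. There is a piecewise affine function $\phi$ on $[0,1)$, with finitely many pieces, all of slope $\xi_M$, that has the following property. For $\xi\ne\xi_M$ let $\varrho_\xi$ be the density of the image of Lebesgue measure on $[0,1)$ under $y\mapsto\phi(y)-\xi y$. Then
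\[
\big|\{(\xi,t):\xi\in I_i,\ \varrho_\xi(t)\ge1/(4\eta_i)\}\big|\ge c\,\eta_i^2,\qquad0\le i<M,
\]
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Let $N$ be a large integer, depending on all the $\xi_i$, and let $\ell_j=N^{-j}$. With $\{\cdot\}$ the fractional part, define for $y\in\R$
\[
\phi(y)=\xi_0y+\sum_{j=0}^{M-1}\eta_j\ell_j\{y/\ell_j\}.
\]
Fix $i$ and let $\xi\in I_i$. On each interval of the grid $\ell_i\Z$, the term $\xi_0y$ and the terms with $j\le i$ add up to an affine function of slope $\xi_{i+1}$. The sum of the remaining terms lies in $[0,\eta_i\ell_i]$. So $\phi(y)-\xi y$ maps such an interval into an interval of length $2\eta_i\ell_i$, and $\varrho_\xi$ is supported in a set of measure at most $2\eta_i$. Hence at least half of its mass lies where $\varrho_\xi\ge1/(4\eta_i)$. By the Cauchy--Schwarz inequality in $(\xi,t)$, it suffices to prove
\begin{equation}\label{energy}
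\int_{I_i}\int_\R\varrho_\xi(t)^2\,dt\,d\xi\le C
\end{equation}
with an absolute constant $C$.

Let $S(y,y')=(\phi(y')-\phi(y))/(y'-y)$. Write $\varrho_\xi$ as a sum over the affine pieces of $\phi$. Each summand is $(\xi_M-\xi)^{-1}$ times an indicator function. In the product of two different summands, change variables from $(\xi,t)$ to $(y,y')$ by $\phi(y)-\xi y=t=\phi(y')-\xi y'$. The Jacobian of this map is $|y-y'|(\xi_M-\xi)^{-2}$. So the left side of \eqref{energy} is at most
\[
\int_{I_i}\frac{d\xi}{\xi_M-\xi}+2\int_0^1\int_0^1\one_{I_i}(S(y,y+h))\,dy\,\frac{dh}h .
\]
The first integral is at most $1$. For the second, let $n_j$ be the number of multiples of $\ell_j$ in $(y,y+h]$. Then
\[
S(y,y+h)=\xi_0+\sum_j\eta_j\Delta_j,\qquad\Delta_j=1-\frac{n_j\ell_j}h,\qquad|\Delta_j|\le\frac{\ell_j}h .
\]
For fixed $h$, the set of $y\in[0,1)$ with $n_j\ne0$ has measure at most $h/\ell_j$. Also, $n_j=0$ implies $n_{j'}=0$ for all $j'<j$.

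We have $S=\xi_M\notin I_i$ unless $n_{M-1}\ne0$. So the range $h\le N^{-1/2}\ell_{M-1}$ contributes at most $N^{-1/2}$. Every other $h$ has the form $v\ell_j$ with $0\le j<M$ and $N^{-1/2}<v\le N^{1/2}$. For each $j\ge1$, the pairs $(y,h)$ in this range with $n_{j-1}\ne0$ contribute at most $N^{-1/2}$. The total discarded so far is at most $MN^{-1/2}\le1$.

For the remaining pairs, $\Delta_{j'}=1$ if $j'<j$, and $|\Delta_{j'}|\le N^{-1/2}$ if $j'>j$. So $S$ differs by at most $(\xi_M-\xi_0)N^{-1/2}$ from
\[
S'=\xi_j+\eta_j\Delta_j=\xi_{j+1}-\eta_jn_j/v .
\]
For large $N$, the condition $S\in I_i$ therefore forces $S'\in I_i^*=[\xi_i+\eta_i/4,\ \xi_{i+1}-\eta_i/4]$. This in turn forces $j\ge i$ and $n_j\ne0$. Moreover
\[
\eta_i/4\le|S'-\xi_j|\le\eta_j/v\le\eta_i/v,
\]
so $v\le4$ and $n_j\le5$. The set of $y$ with $n_j\ne0$ has measure at most $v$, and $dh/h=dv/v$. Thus the remaining pairs contribute at most
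\[
\sum_{j\ge i}\sum_{n=1}^5\big|\{v>0:\xi_{j+1}-\eta_jn/v\in I_i^*\}\big|=15\int_{I_i^*}\sum_{j\ge i}\frac{\eta_j}{(\xi_{j+1}-\xi)^2}\,d\xi .
\]
The last integrand is at most $16/\eta_i+\int_{\eta_i/4}^\infty s^{-2}\,ds=20/\eta_i$. This proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{edge}]
Write $t=(t_1,t')\in\R\times\R^{\nu-1}$; on $\Ha$ the variable $t'$ is absent. Let $\omega_1$ be the first component of $\omega$. Choose a unit vector $e\in\R^m$ such that the linear functional $\xi(z)=\omega_1(z,e)$ is not zero. Let $K$ be a large integer. All constants below are independent of $K$.

For $1\le k\le K$ divide $[2^k,2^{k+1}]$ into intervals of length $2^{-km}$, and apply Lemma~\ref{blinds} to the set of all division points. Then
\[
\Omega_k=\{(\xi,t_1):2^k<\xi<2^{k+1},\ \varrho_\xi(t_1)\ge2^{km-2}\}
\]
has measure $\gtrsim2^{k(m+1)}2^{-2km}=2^{-k(m-1)}$. Let $C_0$ be a large constant depending only on $G$, and let $L=C_02^K$. The sets
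\[
E_k=\{(z,t):|z|\le C_02^k,\ (\xi(z),t_1)\in\Omega_k,\ |t'|\le L\}
\]
are bounded and pairwise disjoint, and $|E_k|\gtrsim L^{\nu-1}$.

Let $\varpi$ be the image of Lebesgue measure on $[0,1)\times\{|s'|\le2L\}$ under the map $(y,s')\mapsto(ye,(\phi(y),s'))\in G$. Its mass is $\simeq L^{\nu-1}$. Consider the linear map $\pi_z(w,s)=s-\omega(z,w)$. If $|z|\le L$ and $\xi(z)\neq2^{K+1}$, the image of $\varpi$ under $\pi_z$ is absolutely continuous, and its density equals $\varrho_{\xi(z)}(t_1)$ where $|t'|\le L$.

Let $f_\epsilon\ge0$ be a Euclidean mollification of $\varpi$ by a compactly supported bump at scale $\epsilon<1$. For $x=(z,t)$, the integral
\[
\int_{\R^m}f_\epsilon(x\cdot y)\,dy=\int_{\R^m}f_\epsilon(w,t+\omega(z,w))\,dw
\]
is the density at $t$ of the image of $f_\epsilon$ under $\pi_z$. For each $z$ as above, it converges in $L^1(dt)$ to the density of the image of $\varpi$ as $\epsilon\to0$. So we can fix $f=f_\epsilon$ such that this integral is at least $2^{km-3}$ on at least half of each $E_k$. For $x\in E_k$, only $|y|\lesssim2^k$ contributes to it. By \eqref{marginal}, there are constants $c_0,C_1>0$ and a bounded set $E$ such that
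\begin{equation}\label{linear}
\max_{1\le k\le K+C_1}\Sph_{2^k}(f,1)\ge c_0\ \text{ on }E,\qquad|E|\gtrsim K\|f\|_1 .
\end{equation}

To allow finite $p_2$ we use random translates, as in \cite{S61}. Take $R\ge2^{K+C_1}$ with $E\subset B(0,R)$. Choose $\lceil|B(0,2R)|/|E|\rceil$ independent uniform points $w_i\in B(0,2R)$. A given $x\in B(0,R)$ lies in $w_iE$ with probability $|E|/|B(0,2R)|$, and so it lies in $\bigcup_iw_iE$ with probability greater than $\frac12$. Fix a choice for which this union covers half of $B(0,R)$. Let $\tilde f=\sum_if(w_i^{-1}\,\cdot)$ and $g=\one_{B(0,2R)}$. By \eqref{linear}, $\|\tilde f\|_1\lesssim R^Q/K$, and $\Ml(\tilde f,g)\ge c_0$ on half of $B(0,R)$. Therefore
\[
\frac{\|\Ml(\tilde f,g)\|_{p,\infty}}{\|\tilde f\|_1\|g\|_{p_2}}\gtrsim\frac{R^{Q/p}}{K^{-1}R^Q\,R^{Q/p_2}}=K .
\]
Since $K$ is arbitrary, $\Ml$ is not of weak type.
\end{proof}

\end{document}
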